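\documentclass[a4paper,12pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\usepackage{geometry}
\usepackage{enumerate}

\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\bpartial}{\boldsymbol{\partial}}
\newcommand{\Proof}{\noindent\textbf{Proof }}
\newcommand{\sqbox}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Corollary}[theorem]{Corollary}

\begin{document}
\title{The Strictification Problem for\\ Multiple Categories and Intercategories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that every weak multiple category, of finite or infinite
dimension, is equivalent to a strict one, and that the construction
respects cubical structure and symmetries. When the interchange law is
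only lax, even associativity cannot always be made strict: we give a
finite intercategory for which this is impossible. Associativity and the
unit laws can be made strict, in all dimensions, if isomorphisms of
shells lift to isomorphisms of cells.
\end{abstract}

\section*{Introduction}

Weak double categories have one strict composition and one which is
associative and unital up to isomorphism. Grandis and Par\'e proved in
\cite{GP99} that each of them is equivalent to a strict double category.
Structures with several weak compositions came later: weak cubical
categories in \cite{G07}, intercategories in \cite{GP15,GP17}, and weak
and chiral multiple categories in \cite{GP16}. In these the interchange
laws are also replaced by comparison maps, which may or may not be
invertible.

The strictification problem asks whether the theorem of \cite{GP99}
extends to such structures. The earlier answers known to us concern
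special cases. If there are two weak directions and all boundaries are
trivial, one has a duoidal category, and its two monoidal structures can
be made strict \cite{BM12}. If the interchange maps are also invertible
one has, in effect, a braided monoidal category \cite{JS93}, and the
braiding prevents the interchange law from being made strict while the
boundaries remain trivial.

We settle the problem for arbitrary boundaries and any number of
directions. If the interchange maps are invertible, all the laws can be
made strict at once, including interchange (Theorem 2.2). A coherence
theorem follows, as do versions for cubical and symmetric cubical
categories. For lax interchange the answer is negative, even if one asks
only for strict associativity in a single direction (Theorem 3.1). The
theorem on duoidal categories does extend to all dimensions under a
lifting condition on shells (Theorem 3.2).

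The strict model in Theorem 2.2 has arrays as its cells, and its maps are
the maps between their composites. This device is familiar for strings
\cite{ML98,JS93,GP99}, and Power \cite{P89} formulated it for
pseudoalgebras over 2-monads. In that setting all composites and their
comparisons are supplied as data. Here they must be obtained from the
axioms for binary and nullary operations, which we do in Section 1 by a
sorting argument. The hexagon used there plays the same part as the
Yang--Baxter condition for iterated distributive laws \cite{C11}; compare
also the iterated monoidal categories of \cite{BFSV}.

\section{Composing an array}

Fix a totally ordered set $D$ of \emph{directions}. A \emph{multiple
graph} $\A$ consists of a category $\A_S$ for each finite $S\subseteq D$,
and face functors $\partial_i^-,\partial_i^+:\A_S\to\A_{S\setminus i}$ for
$i\in S$, such that faces in different directions commute. The objects of
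$\A_S$ are called \emph{$S$-cells} and its morphisms are called
\emph{maps}. (They are the transversal maps of \cite{GP16}.) Composition
of maps is written with a dot, from right to left.

A \emph{shape} is a function $m:D\to\{0,1,2,\ldots\}$ with finite support
$S$. An \emph{array} of shape $m$ is a rectangular family of $S$-cells,
with $m_i$ layers in each direction $i\in S$, in which neighbouring
entries agree on the face between them. Arrays of maps are defined in the
same way, and we obtain a category $\A[m]$. If $1_S$ is the characteristic
function of $S$ then $\A[1_S]=\A_S$. The $i$-faces of an array form
$m_i+1$ \emph{walls}, each of which is an array whose shape is $m$ with
$m_i$ replaced by $0$. If $m_i=0$, the only wall is the array itself.

A \emph{lax multiple category} is a multiple graph with the following
further structure. First, for $i\in S$ there are functors
\[
e_i:\A_{S\setminus i}\to\A_S,\qquad
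\circ_i:\A_S\times_{\A_{S\setminus i}}\A_S\to\A_S ,
\]
where $x\circ_i y$ is defined when $\partial_i^+x=\partial_i^-y$. They
commute with $\partial_j^\pm$ for $j\ne i$, and
\[
\partial_i^\pm e_ix=x,\qquad
\partial_i^-(x\circ_iy)=\partial_i^-x,\qquad
\partial_i^+(x\circ_iy)=\partial_i^+y .
\]
We call these conditions the \emph{face rules}. Secondly, there are
natural isomorphisms
\[
\alpha_i:(x\circ_iy)\circ_iz\to x\circ_i(y\circ_iz),\quad
\lambda_i:e_i\partial_i^-x\circ_ix\to x,\quad
\rho_i:x\circ_ie_i\partial_i^+x\to x,
\]
and, for $i<j$, four natural transformations $\chi_{ij}$, the
\emph{interchangers}:
\begin{align*}
(x\circ_jy)\circ_i(z\circ_jw)&\to(x\circ_iz)\circ_j(y\circ_iw), &
e_ie_jx&\to e_je_ix,\\
e_i(x\circ_jy)&\to e_ix\circ_je_iy, &
e_jx\circ_ie_jy&\to e_j(x\circ_iy).
\end{align*}
All these maps are called \emph{comparisons}. The faces of a comparison in
a direction named in its subscript are required to be identities. Its
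faces in any other direction are required to be the corresponding
comparisons for the faces of its arguments.

Some notation will let us state the axioms briefly. A \emph{letter} of
direction $i$ is one of the following operations on arrays: compose two
specified adjacent layers in direction $i$, or insert a layer of
identities $e_i$ at a specified wall. By the face rules, a letter defines a
functor $\A[m]\to\A[m']$, whatever the values of $m_j$ for $j\neq i$. A
\emph{word} is a composable sequence of letters with a given source shape,
read from right to left. An \emph{$i$-word} has all its letters of
direction $i$.

Applying $\alpha_i$, $\lambda_i$ or $\rho_i$ at a fixed position in every
line of direction $i$ gives a natural isomorphism $c:u\to u'$ between two
$i$-words. If $f,g$ are letters of directions $i<j$, there is a natural
transformation
\[
\chi(f,g):fg\to gf,
\]
which is an interchanger at the entry where the two new layers meet, and
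an identity at all other entries. It is a map of arrays because the
$i$-faces and $j$-faces of an interchanger are identities. For an $i$-word
$u$ and a $j$-word $v$ we get $\chi(u,v):uv\to vu$ by moving each letter of
$v$ past each letter of $u$. By naturality, the order of these steps does
not matter.

The axioms are as follows.
\begin{enumerate}[(M1)]
\item For each $i$, the maps $\alpha_i,\lambda_i,\rho_i$ satisfy the
pentagon and triangle axioms.
\item Let $f,g$ be letters of directions $i<j$, and let $c:u\to u'$ and
$d:v\to v'$ be instances of $\alpha$, $\lambda$ or $\rho$ in directions $i$
and $j$ respectively. Then
\[
\chi(u',g)\cdot cg=gc\cdot\chi(u,g),\qquad
\chi(f,v')\cdot fd=df\cdot\chi(f,v).
\]
\item If $f,g,h$ are letters of directions $i<j<k$, the two composites of
three interchangers from $fgh$ to $hgf$ are equal.
\end{enumerate}
Each equation in (M2) and (M3) has just one entry which is not automatic,
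so it is enough to impose it when the target is a single cell.

When $D$ has two elements this is the definition of an intercategory
\cite{GP15}. If the three interchangers involving $e_i$ or $e_j$ are
identities, we are in the \emph{chiral} case of \cite{GP16}. We call $\A$
\emph{weak} if its interchangers are invertible, \emph{semistrict} if all
$\alpha_i,\lambda_i,\rho_i$ are identities, and \emph{strict} if all its
comparisons are identities.

\medskip

A word from shape $m$ to shape $n$ determines, for each $i$, an
order-preserving function $\{1,\ldots,m_i\}\to\{1,\ldots,n_i\}$, which
records where each layer ends up. The family of these functions is the
\emph{type} of the word.

Suppose that two consecutive letters have the same direction, and that the
later one does not compose the layer produced by the earlier one. Then they
can be performed in the other order without changing the functor. We call
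the identity transformation between the two words a \emph{rearrangement}.
The equations (M2) also hold when $c$ or $d$ is a rearrangement, since both
sides have the same two interchangers as entries, and identities elsewhere.
A \emph{simple move} is a rearrangement or an instance of
$\alpha,\lambda,\rho$, applied to a subword.

By (M1), Mac Lane's coherence theorem applies in each direction
\cite{ML98,MLP85}. It says that two bracketings of a composable string, with
identities inserted at will, are joined by instances of
$\alpha,\lambda,\rho$ and their inverses, and that all such paths have the
same composite. Applying it to each layer of the target gives:

\begin{lemma}
Two $i$-words of the same type are joined by a sequence of simple moves and
their inverses, and all such sequences have the same composite. \sqbox
\end{lemma}

For the rest of this section $\A$ is weak. A \emph{move} is a simple move
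or a map $\chi(f,g)$ applied to two consecutive letters. A composite of
moves and their inverses is called \emph{canonical}.

\begin{prop}
Between two words of the same type there is exactly one canonical
isomorphism.
\end{prop}

\Proof Call a word \emph{sorted} if the directions of its letters are
non-increasing from left to right. Any word $w$ can be sorted by moves
$\chi(f,g)$. The resulting word $w^s$ depends only on $w$, because letters
of the same direction keep their order.

Any two ways of sorting $w$ are reduced expressions for the same
permutation. By Matsumoto's theorem \cite{M64}, two such expressions are
related by exchanges of disjoint transpositions and by braid relations. An
exchange leaves the composite unchanged, by naturality. In a braid relation
three letters pass one another in pairs, so they have three different
directions, and the composite is unchanged by (M3). We therefore have a
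well-defined isomorphism $s_w:w\to w^s$.

Choose a sorted word $w_0$ of the same type as $w$. Lemma 1.1, applied to
the block of letters in each direction, gives an isomorphism
$t_w:w^s\to w_0$. The order in which the blocks are treated is immaterial,
again by naturality. Put $n_w=t_w\cdot s_w$. Since $n_w$ is canonical, this
proves existence. For uniqueness it suffices to show that
\begin{equation*}
n_{w'}\cdot\gamma=n_w\quad\text{for every move }\gamma:w\to w'. \tag{*}
\end{equation*}

\noindent\textbf{Case 1:} $\gamma$ is a move $\chi(f,g)$. It can be taken
as the first step in sorting $w$. Hence $s_w=s_{w'}\cdot\gamma$ and
$t_w=t_{w'}$.

\smallskip
\noindent\textbf{Case 2:} $\gamma$ is a simple move, replacing an $i$-word
$u$ by $u'$. Sort $w$ treating $u$ as a single letter of direction $i$, and
sort $w'$ by the same steps with $u'$ in place of $u$. (If $u'$ is empty,
the steps which involve it are identities.) The move $\gamma$ commutes with
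the steps involving $u$ by (M2), and with the other steps by naturality.
Hence $s_{w'}\cdot\gamma=\gamma'\cdot s_w$, where $\gamma'$ is the same
simple move inside the $i$-block of $w^s$. Lemma 1.1 gives
$t_{w'}\cdot\gamma'=t_w$, and (*) follows. \sqbox

Each entry of an array $w(x)$ has the form $w^\flat(x^\flat)$. Here
$x^\flat$ is the subarray of $x$ lying over that entry (a wall, in any
direction where no layer lies over it), and $w^\flat$ consists of the
letters whose new layers end up in the layers containing that entry.
Similarly, the first or last wall of $w(x)$ in direction $i$ is obtained
from the corresponding wall of $x$ by applying $w$ with its $i$-letters
deleted.

\begin{lemma}
The entries and the outer walls of a canonical isomorphism are canonical.
\end{lemma}

\Proof An entry or outer wall of a move is either a move of the same kind
or an identity, by the conditions on the faces of comparisons. \sqbox

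\section{Strict models of weak multiple categories}

A \emph{pseudofunctor} $F:\A\to\B$ of lax multiple categories consists of
functors $F_S:\A_S\to\B_S$ commuting with faces, and natural isomorphisms
\[
\varphi_i:Fx\circ_iFy\to F(x\circ_iy),\qquad \varphi_i:e_iFx\to Fe_ix .
\]
These must satisfy the \emph{face conditions}: the $i$-faces of $\varphi_i$
are identities, and its other faces are the corresponding maps $\varphi_i$.
For any expression $t$ in the operations they give, by composition, an
isomorphism $\varphi_t:t(Fx)\to F(t(x))$. We require
\[
Fc\cdot\varphi_t=\varphi_{t'}\cdot c
\]
for every comparison $c:t\to t'$. A \emph{transformation} of pseudofunctors
is a family of natural transformations compatible with faces and with the
$\varphi_i$. An \emph{equivalence} is a pseudofunctor which has an inverse
up to invertible transformations.

We use transport of structure in the following form.

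\begin{lemma}
Let $\A$ be a lax multiple category. Let $B$ be a multiple graph of sets
with operations $e_i,\circ_i$ obeying the face rules. Suppose given
functions $E$ from $B_S$ to the cells of $\A_S$, commuting with faces, and
isomorphisms
\[
\varphi_i:EX\circ_iEY\to E(X\circ_iY),\qquad \varphi_i:e_iEX\to Ee_iX
\]
satisfying the face conditions. Let $\B_S$ be the category with objects
$B_S$ and with $\B_S(X,Y)=\A_S(EX,EY)$.
\begin{enumerate}[\rm (i)]
\item The operations extend uniquely to a lax multiple category structure
on $\B$ for which $(E,\varphi)$ is a pseudofunctor.
\item A comparison $c:t\to t'$ is an identity in $\B$ if $t$ and $t'$ have
the same values in $B$ and $\varphi_t=\varphi_{t'}\cdot c$ in $\A$.
\item If $E$ has a section $J$ on cells which commutes with faces, then $E$
and $J$ are mutually inverse equivalences.
\end{enumerate}
\end{lemma}

\Proof Naturality of $\varphi_i$ forces us to define the operations on maps
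of $\B$ by
\[
E(f\circ_ig)=\varphi_i\cdot(Ef\circ_iEg)\cdot\varphi_i^{-1},\qquad
E(e_if)=\varphi_i\cdot e_iEf\cdot\varphi_i^{-1}.
\]
The comparisons of $\B$ must be the maps
$\varphi_{t'}\cdot c\cdot\varphi_t^{-1}$, which gives (ii). The face
conditions ensure that all these maps have the correct faces. By induction,
any map $t\to t'$ built from comparisons in $\B$ is obtained from the
corresponding map in $\A$ by conjugating with $\varphi_t$ and
$\varphi_{t'}$. Thus (M1)--(M3) pass from $\A$ to $\B$, proving (i).

For (iii), let $J$ act as the identity on maps, and give it the structure
maps whose images under $E$ are the $\varphi_i^{-1}$. Let
$\eta_X:X\to JEX$ be the map whose image is the identity of $EX$. The
equations which say that $J$ is a pseudofunctor and that $\eta$ is a
transformation hold after applying $E$, and $E$ is faithful. Finally $EJ=1$
and $\eta$ is invertible. \sqbox

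\begin{theorem}
Every weak multiple category $\A$, with any set of directions, is
equivalent to a strict multiple category $\St\A$.
\end{theorem}

\Proof Let $B_S$ be the set of pairs $(m,x)$, where $m$ is a shape with
support contained in $S$ and $x$ is an array of shape $m$. The faces
$\partial_i^\pm$ are the outer walls in direction $i$. The operation $e_i$
is the inclusion $B_{S\setminus i}\subseteq B_S$, and $\circ_i$ places two
arrays side by side. This makes sense because arrays with a common
$i$-wall have the same size in every other direction. The face rules hold,
and so do the associative, unit and interchange laws.

Let $w_{S,m}$ be the following word from $m$ to $1_S$. Take the directions
$i\in S$ in increasing order. If $m_i>0$, compose all the layers in
direction $i$, bracketing from the left; if $m_i=0$, insert one identity
layer. Put $E(m,x)=w_{S,m}(x)$. Deleting the $i$-letters of $w_{S,m}$ gives
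the word used for the $i$-walls, so $E$ commutes with faces. It has the
section $Jx=(1_S,x)$, which also commutes with faces.

Now let $\mathbf X$ be an array of elements of $B$, and let $x$ be the array
in $\A$ formed by placing its entries side by side. The entries in any one
$i$-layer of $\mathbf X$ have the same size in direction $i$. We may
therefore evaluate all the entries together, one direction at a time. This
shows that $E\mathbf X=w_{\mathbf X}(x)$ for a word $w_{\mathbf X}$, whose
type records the division of $x$ into blocks.

In particular $EX\circ_iEY$ and $E(X\circ_iY)$ are the values, on the same
array, of two words of the same type. So are $e_iEX$ and $Ee_iX$. We define
the maps $\varphi_i$ to be the canonical isomorphisms between them. They
satisfy the face conditions by Lemma 1.3 and Proposition 1.2. Lemma 2.1 now
gives a lax multiple category $\St\A$ equivalent to $\A$.

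It remains to show that $\St\A$ is strict. Let $f$ be a letter applicable to
$\mathbf X$. The arrays $\mathbf X$ and $f\mathbf X$ yield the same array
$x$, and the words $fw_{\mathbf X}$ and $w_{f\mathbf X}$ have the same type.
By Lemma 1.3 and Proposition 1.2, the canonical isomorphism between these
words has entries $\varphi_i$ in the new layer and identities elsewhere. It
is therefore the map $\varphi_f:f(E\mathbf X)\to E(f\mathbf X)$. By
induction on length, $\varphi_t$ is canonical for every word $t$.

A comparison $c:t\to t'$ is a move. Hence $\varphi_t$ and
$\varphi_{t'}\cdot c$ are canonical isomorphisms between the same two words,
and they are equal. By Lemma 2.1(ii), $c$ is an identity in $\St\A$. \sqbox

Not every way of composing an array is given by a word, since different
blocks may treat the directions in incompatible orders. Theorem 2.2 covers
these composites too. A \emph{formal cell} is an expression built from
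cells of $\A$ by $e_i$ and $\circ_i$. Its faces are computed by the face
rules, and a composite is allowed when the relevant formal faces coincide. A
\emph{formal comparison} is built from identities, comparisons and their
inverses, by the same operations and by composition of maps.

\begin{Corollary}
In a weak multiple category, two formal comparisons with the same formal
source and target have the same value.
\end{Corollary}

\Proof Interpret a formal comparison $t\to t'$ in $\St\A$, replacing each
cell $x$ by $Jx$. Its value there is an identity. Since $E$ is a
pseudofunctor and $EJ=1$, its value in $\A$ is
$\varphi_{t'}^{-1}\cdot\varphi_t$. \sqbox

Let $D=\{1,2,\ldots\}$. A weak multiple category is \emph{cubical} if it is
provided with isomorphisms $\sigma:\A_S\to\A_{S'}$, functorial in the
order-preserving bijections $\sigma:S\to S'$, which respect faces,
operations and comparisons. It is \emph{symmetric cubical} if such
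isomorphisms are given for all bijections, with the convention
$\chi_{ji}=\chi_{ij}^{-1}$ (cf.\ \cite{G07,GP16}).

\begin{Corollary}
If $\A$ is cubical or symmetric cubical then so is $\St\A$, and the
equivalence $J:\A\to\St\A$ commutes strictly with every $\sigma$.
\end{Corollary}

\Proof Let $\sigma$ act on arrays by acting on their entries and renaming
the directions. It carries words to words and canonical isomorphisms to
canonical isomorphisms. So there is a canonical isomorphism
$\theta_X:\sigma EX\to E\sigma X$. For a map $f:X\to Y$ of $\St\A$, define
$\sigma f$ by
\[
E(\sigma f)=\theta_Y\cdot\sigma(Ef)\cdot\theta_X^{-1}.
\]
We need $\theta$ to be compatible with composition of bijections, with
faces, and with the maps $\varphi_i$. By Lemma 1.3, each of these conditions
equates two canonical isomorphisms between the same words, so it holds by
Proposition 1.2. Finally $\theta_{Jx}$ is an identity, so $\sigma$ commutes
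with $J$ and with its structure maps. \sqbox

\noindent\textbf{Remark.} Theorem 2.2 applies to a braided monoidal
category, regarded as a weak multiple category with two directions and
trivial boundaries. The Eckmann--Hilton argument does not destroy the
braiding in $\St\A$, because an array with positive size in both directions
has boundary edges which are not identities of $\St\A$. Weak identities are
used to a similar effect in \cite{JK07}.

\section{Lax interchange and the lifting of shells}

Equivalences preserve invertibility of the interchangers. So, by Theorem
2.2, a lax multiple category is equivalent to a strict one if and only if it
is weak. In general the most that one can ask for is a semistrict model. We
show first that there need not be one.

\begin{theorem}
There is a finite chiral intercategory $\A$ with the following property. If
$\B$ is an intercategory in which $\alpha_2$ is an identity, then there is
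no pseudofunctor $F:\A\to\B$ for which $F_{\{1,2\}}$ is an equivalence of
categories. In particular, $\A$ is not equivalent to a semistrict
intercategory.
\end{theorem}

\Proof Take $D=\{1,2\}$. An $S$-cell of $\A$ consists of the following data.
\begin{enumerate}[(a)]
\item A box $I_1\times I_2\subseteq[0,4]\times[0,3]$, where the $I_i$ are
closed intervals with integer endpoints, possibly of length $0$, and $I_i$
is a point if $i\notin S$. The length of $I_2$ is the \emph{width}.
\item A mark $\mu(p,q)\in\{0,1\}$ at each lattice point in the interior of
the box. (Degenerate boxes have no marks.)
\item If the width is $3$, a tag $L$ or $R$. The tag $L$ is allowed only if
$\mu(p,1)\leqslant\mu(p,2)$ for every interior $p$, and the tag $R$ only if
$\mu(p,1)\geqslant\mu(p,2)$ for every interior $p$.
\end{enumerate}
There is a single map $x\to y$ if $x$ and $y$ have the same box and each mark
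of $x$ is at most the corresponding mark of $y$. Otherwise there is none.
Thus cells which differ only in their tags are isomorphic.

The faces are the faces of the box, and $\partial_1^\pm$ retain the tag. The
operations $e_i$ leave the box and tag unchanged. A composite has the union
of the two boxes as its box, and keeps all existing marks. Points which
become interior are marked $0$ in $x\circ_1y$ and $1$ in $x\circ_2y$.

If $x\circ_1y$ has width $3$, then $x$ and $y$ have the same tag, because
they share a face, and we give this tag to the composite. If $x\circ_2y$ has
width $3$, its tag is $L$ when the widths of $x,y$ are $2,1$, is $R$ when
they are $1,2$, and is otherwise that of the factor of width $3$. In every
case condition (c) is satisfied. The operations are monotone in the marks,
so they are functors, and they obey the face rules.

The unit laws, the associative law for $\circ_1$, and the three interchange
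laws involving identities hold strictly. The two sides of the associative
law for $\circ_2$ differ at most in their tags, which gives $\alpha_2$. The
cells
\[
(x\circ_2y)\circ_1(z\circ_2w)\quad\text{and}\quad
(x\circ_1z)\circ_2(y\circ_1w)
\]
differ at most at the common corner of the four boxes. If this corner is
interior, it is marked $0$ in the first cell and $1$ in the second. This
gives the remaining interchanger. Since every $\A_S$ is a preordered set,
naturality, the conditions on faces and all the axioms hold automatically.
So $\A$ is a finite chiral intercategory.

For an array
$\left(\begin{smallmatrix}a&b&c\\a'&b'&c'\end{smallmatrix}\right)$ in any
intercategory, with direction $1$ running downwards, put
\begin{align*}
L_{00}&=((a\circ_2b)\circ_2c)\circ_1((a'\circ_2b')\circ_2c'),\\
L_{01}&=((a\circ_2b)\circ_1(a'\circ_2b'))\circ_2(c\circ_1c'),\\
L_{11}&=((a\circ_1a')\circ_2(b\circ_1b'))\circ_2(c\circ_1c'),\\[1ex]
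R_{00}&=(a\circ_2(b\circ_2c))\circ_1(a'\circ_2(b'\circ_2c')),\\
R_{10}&=(a\circ_1a')\circ_2((b\circ_2c)\circ_1(b'\circ_2c')),\\
R_{11}&=(a\circ_1a')\circ_2((b\circ_1b')\circ_2(c\circ_1c')).
\end{align*}
For an array of unit squares in $\A$, the letter is the tag of the composite
and the subscripts are its two marks. In any intercategory the interchangers
give maps
\[
L_{00}\to L_{01}\to L_{11},\qquad R_{00}\to R_{10}\to R_{11},
\]
whose $1$-faces are identities.

Suppose that $F:\A\to\B$ exists as in the statement. Apply $F$ to the
$4\times3$ array of unit squares, and let $y$ and $z$ be the upper and lower
$2\times3$ halves of the result. Since $\circ_2$ is strictly associative in
$\B$, we have $L_{00}=R_{00}$ and $L_{11}=R_{11}$ there, and all six
expressions have the same $1$-faces. We may therefore form
\[
K=L_{01}(y)\circ_1R_{10}(z),
\]
and there are maps
\begin{align*}
L_{01}(y)\circ_1L_{00}(z)&\longrightarrow K\longrightarrow
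L_{01}(y)\circ_1L_{11}(z),\\
R_{00}(y)\circ_1R_{10}(z)&\longrightarrow K\longrightarrow
R_{11}(y)\circ_1R_{10}(z).
\end{align*}
Each of the four outer expressions uses only one of the letters $L,R$. It is
therefore defined in $\A$ as well, and its value in $\B$ is isomorphic to the
image of its value in $\A$.

Choose a cell $k$ of $\A$ with $Fk\cong K$. Since $F_{\{1,2\}}$ is full,
there are maps as displayed in $\A$, with $k$ in place of $K$. Hence the box
of $k$ is $[0,4]\times[0,3]$. The first line shows that its marks satisfy
$\mu(1,1)=0$ and $\mu(1,2)=1$, so its tag is not $R$. The second shows that
$\mu(3,1)=1$ and $\mu(3,2)=0$, so its tag is not $L$. This is a
contradiction. \sqbox

In this example the composite $K$ is missing from $\A$ because a cell cannot
be moved along an isomorphism of its boundary. We now show that a semistrict
model exists whenever such moves are possible.

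An \emph{$S$-shell} in $\A$ is a family of cells
$s_i^\epsilon\in\A_{S\setminus i}$ $(i\in S,\ \epsilon=\pm)$ such that
$\partial_j^\delta s_i^\epsilon=\partial_i^\epsilon s_j^\delta$ for
$i\neq j$. Maps of shells are families of maps satisfying the same
equations. The faces of a cell or map $x$ form its shell $\bpartial x$. We
say that $\A$ has the \emph{lifting property} if, for every cell $x$, every
isomorphism of shells $\bpartial x\to s$ is the shell of an isomorphism
$x\to x'$.

As in the strict cubical theory \cite{BH81,H05}, the operations on faces
induce operations on shells. If $s_i^+=t_i^-$, the shell $s\circ_it$ has
$i$-faces $s_i^-,t_i^+$ and $j$-faces $s_j^\epsilon\circ_it_j^\epsilon$ for
$j\neq i$. The identity shell on $y$ has $i$-faces $y,y$ and $j$-faces
$e_i\partial_j^\epsilon y$.

\begin{theorem}
Every lax multiple category with the lifting property is equivalent to a
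semistrict one.
\end{theorem}

\Proof We construct $B$, $E$, $\varphi$ and $J$ as in Lemma 2.1, in such a
way that the condition of 2.1(ii) holds for $\alpha_i,\lambda_i,\rho_i$. Let
$B_\emptyset$ be the set of objects of $\A_\emptyset$, with $E=J=1$. Now let
$S$ be non-empty, and suppose that the construction has been made for all
smaller sets. The operations on $S$-shells in $B$ are then strictly
associative and unital.

We define \emph{terms} recursively. Each term $t$ has a shell $\bpartial t$
in $B$ and a value $|t|$ in $\A_S$, with $\bpartial|t|=E\bpartial t$.
\begin{enumerate}[(a)]
\item Each $S$-cell $a$ of $\A$ gives a term $[a]$, with shell $J\bpartial a$
and value $a$.
\item Each $y\in B_{S\setminus i}$ gives a term $e_iy$, whose shell is the
identity shell on $y$.
\item Terms $t,u$ whose shells are composable in direction $i$ give a term
$t\circ_iu$, with shell $\bpartial t\circ_i\bpartial u$.
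\end{enumerate}
In case (c) the cell $|t|\circ_i|u|$ is defined. The identities on its
$i$-faces, and the maps $\varphi_i$ on its other faces, form an isomorphism
of shells
\[
\bpartial(|t|\circ_i|u|)\to E(\bpartial t\circ_i\bpartial u),
\]
by the face conditions. Choose a lift $\psi:|t|\circ_i|u|\to|t\circ_iu|$;
its target defines the value. In case (b) choose $\psi:e_iEy\to|e_iy|$ in
the same way.

Consider the reductions
\[
(t\circ_iu)\circ_iv\;\rightsquigarrow\;t\circ_i(u\circ_iv),\qquad
e_iy\circ_it\;\rightsquigarrow\;t,\qquad
t\circ_ie_iy\;\rightsquigarrow\;t .
\]
They preserve shells, so they may be applied to any subterm of a term. Each
has an associated isomorphism of values, obtained by conjugating $\alpha_i$,
$\lambda_i$ or $\rho_i$ by the maps $\psi$. All faces of this isomorphism are
identities: this is clear in direction $i$, and in the other directions it
is the inductive hypothesis. We can therefore extend it to any larger term,
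by composing with identity maps and conjugating by $\psi$. The extension
again has identity faces.

We claim that all sequences of reductions from a term $t$ to an irreducible
term reach the same term $Nt$ and give the same isomorphism
$\nu_t:|t|\to|Nt|$. We use Newman's induction \cite{N42}. Assign to a term
its number of nodes, and the sum over its composition nodes of the number of
nodes in the left argument. Every reduction lowers this pair in the
lexicographic order. So it suffices to show that any two reductions of $t$
can be continued to a common term with equal composite isomorphisms.

If the two reductions act on disjoint subterms, this follows from
functoriality of the compositions. If one acts inside a variable of the
other, it follows from naturality. In the remaining case their left-hand
sides share an operation symbol, so they have the same direction $i$. Treat
the subterms outside the two left-hand sides as variables. Both results then
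reduce to the same right-bracketed string (or to a single identity), and the
two isomorphisms agree by Mac Lane's theorem. This proves the claim.

Let $B_S$ be the set of irreducible terms, with faces given by their shells.
Take the terms $e_iy$ as identities, and $N(t\circ_iu)$ as the composite of
$t$ and $u$. The associative and unit laws hold by uniqueness of $N$. Put
$Et=|t|$ and $Ja=[a]$. Let $\varphi_i$ be $\psi$ for identities, and
$\nu_{t\circ_iu}\cdot\psi$ for composites. These maps satisfy the face
conditions, because $\nu$ has identity faces.

Finally, let $c:t\to t'$ be one of $\alpha_i,\lambda_i,\rho_i$, with
irreducible arguments. After the initial maps $\psi$ are cancelled,
$\varphi_t$ and $\varphi_{t'}\cdot c$ are the isomorphisms associated with two
sequences of reductions from the same term to an irreducible one. They are
therefore equal. This completes the induction, and Lemma 2.1 gives the
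theorem. \sqbox

\noindent\textbf{Remark 1.} In a duoidal category all shells are trivial, so
the lifting property is automatic. Theorem 3.2 thus includes the
strictification of duoidal categories, and the phenomenon of Theorem 3.1
cannot be seen in that case.

\medskip
\noindent\textbf{Remark 2.} The lifting property is sufficient for the
existence of a semistrict model, but Theorem 2.2 gives such a model without
assuming it. We do not know an intrinsic condition which is both necessary
and sufficient.

\end{document}
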